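# Cascades for the Klein bottle without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascades are among the building blocks of the excluded minors of connectivity two for a surface. Mohar and Škoda showed, with the help of a computer, that exactly 21 cascades are needed for the Klein bottle. We prove their theorem by hand. The main step shows that each of these cascades is either a 1-sum of two explicit pieces or consists of two disjoint copies of $K_4$ or $K_{2,3}$ and some edges between them.

## 1. Introduction

Mohar and Škoda [7] described the excluded minors of connectivity two for Euler genus as 2-sums of certain building blocks, and deduced that the Klein bottle has 668 such excluded minors. They treated the torus in [6]; see [4] for a recent account of the subject. The hardest ingredient for the Klein bottle is the theorem of [8] that the class $\mathcal S_1$ of cascades has 21 members.

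The only proof we know is the one in [8]. It classifies the linkages between two disjoint K-graphs and compares them with critical graphs derived from the obstructions for the projective plane [1, 3]. It then adapts the theory of nonplanar extensions [9]. Finally, a computer generates several hundred candidates and tests them.

The proof below needs neither a computer nor a list of obstructions. It uses the theorems of Kuratowski and König, Euler's formula, additivity of the Euler genus, and elementary topology. We cut a cascade into two connected halves and use minimality to shrink each half to $K_4$ or $K_{2,3}$. Two short enumerations then produce the list, and a table of embeddings confirms it. The graphs are specified by their edges; we have not matched them one by one with the drawings in [8].

Several ideas are borrowed. Starting from two disjoint K-graphs is the approach of [8], and K-graphs go back to [3]. Lemma 2.3 is a version of [8, Lemma 5.5], and Observation 2.2(ii) is used in [8, Lemma 6.4]. Lemma 4.2 corresponds to [8, Corollary 6.3], which is derived there from [2]. Lemma 5.1 is an elementary instance of the jump-or-cross alternative of [9], and the use of $Y\Delta$-transformations is standard.

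## 2. Preliminaries

Graphs are finite and simple, and parallel edges created by a contraction are merged. Undefined terms are as in [5]. We write $\hat g(\Gamma)$ for the Euler genus and call $\Gamma$ *projective* if $\hat g(\Gamma)\le1$. The *Kuratowski graphs* are $K_5$ and $K_{3,3}$, and a *Kuratowski subgraph* is a subdivision of one of them.

A vertex set $W$ is *connected* if $\Gamma[W]$ is. Then $\Gamma/W$ is obtained by contracting $W$ to one vertex $w^*$, and $N(W)$ is the set of neighbours of $W$ outside $W$. An *arc* of a cycle is a subpath, possibly a single vertex.

**Theorem 2.1** (Stahl and Beineke [10]). *The Euler genus is additive over blocks.*

A *bridge* of a cycle $C$ is a chord, or a component of $\Gamma-V(C)$ (its *interior*) together with the edges joining it to $C$. Its *attachments* are its vertices on $C$. Two bridges *overlap* if they have three common attachments or two interlacing pairs of attachments. We use two standard facts.

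- Contracting the interiors of two overlapping bridges and joining the two new vertices gives a nonplanar graph.
- If two bridges with at least two attachments each do not overlap, then all attachments of one lie on an arc between consecutive attachments of the other.

For a vertex $v$ of degree 3, let $\Gamma_v$ be obtained by deleting $v$ and making its neighbours pairwise adjacent.

**Observation 2.2.**

(i) *If $\Gamma=\Gamma_1\cup\Gamma_2$, the two parts share only the vertices $s,t$, and $\Gamma_2+st$ is planar, then $\hat g(\Gamma)\le\hat g(\Gamma_1+st)$.*

(ii) *If, in an embedding of Euler genus $k$, a face at $u$ and a face at $v$ share a vertex, then $\hat g(\Gamma+uv)\le k+1$.*

(iii) *If $e,f$ are distinct edges at a vertex $v$ of degree 3, then $\hat g(\Gamma-e)\le\hat g(\Gamma/f)\le\hat g(\Gamma_v)\le\hat g(\Gamma)$.*

(iv) *If $e,f$ are distinct edges of a triangle, then $\Gamma/e$ is a minor of $\Gamma-f$.*

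(v) *Let $\Gamma/W$ be planar. Then $\Gamma$ is planar if $W$ is the interior of a bridge $B$ of a cycle $C$ with $C\cup B$ planar. It is also planar if $|N(W)|\le3$ and the edges incident with $W$ can be drawn in a disc with $N(W)$ on the boundary.*

For (ii), draw $uv$ so that it crosses only edges at the shared vertex, and pass all these edges through one crosscap. For (v), substitute the disc for the star of $w^*$. The other parts are immediate.

**Lemma 2.3.** *Let $V(\Gamma)$ be partitioned into connected sets $U$ and $W$, with $\Gamma/W$ nonplanar. Then $\Gamma$ is not projective if either*

(a) *$\Gamma/U$ is nonplanar, or*

(b) *$N(W)\subseteq\{r,s,t\}\subseteq U$ and $\Gamma[W\cup\{s,t\}]+st$ is nonplanar.*

*Proof.* Suppose that $\Gamma$ is embedded in the projective plane, and let $\Phi$ be the face of $\Gamma[U]$ containing $W$. If all cycles of $\Gamma[U]$ were contractible, a thin neighbourhood of $\Gamma[U]$ would be a sphere with holes. All edges to $W$ would leave through one hole, and $\Gamma/W$ would be planar. So $\Gamma[U]$ has a noncontractible cycle, and $\Phi$ is an open disc. Hence all cycles of $\Gamma[W]$ are contractible, and the same argument shows that $\Gamma/U$ is planar. This settles (a).

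For (b), view $\Phi$ as the interior of a polygon whose corners are copies of vertices. If the copies of $s$ do not interlace with those of $t$, we can identify the copies of each and add $st$ outside the polygon. Then $\Gamma[W\cup\{s,t\}]+st$ is planar, a contradiction.

So there are four corners $s,t,s,t$ in this order. Erase $W$ and join opposite corners through a point $o\in\Phi$. We obtain two closed curves that cross exactly once. They cut the projective plane into two discs, each with boundary $o,s,o,t$. If $r\in N(W)$, join $r$ to $o$ inside $\Phi$, avoiding the curves. Now glue the two discs into a sphere, matching $s$ with $s$ and $t$ with $t$. One copy of $o$ is joined to all of $N(W)$, so $\Gamma/W$ is planar, a contradiction. ∎

## 3. Cascades

From now on, $G$ has two distinct *terminals* $x,y$ and no other isolated vertices, and $G^+=G+xy$. Isomorphisms may exchange the terminals. A *minor-operation* $\mu$ deletes an edge or contracts an edge other than $xy$. A vertex merged with a terminal becomes that terminal. We write $\mu G^+$ for $(\mu G)^+$.

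Following [7], a graph $G$ without the edge $xy$ is a *cascade* if:

- (C1) each minor-operation lowers $\hat g(G)$ or $\hat g(G^+)$;
- (C2) some minor-operation preserves $\hat g(G)$;
- (C3) some minor-operation preserves $\hat g(G^+)$.

The class $\mathcal S_1$ consists of the cascades with $\hat g(G^+)=2$. Call $G$ *heavy* if $G$ is nonplanar and $G^+$ is not projective.

**Lemma 3.1.** *A graph $G$ without the edge $xy$ belongs to $\mathcal S_1$ if and only if*

- (S1) *$\hat g(G)=1$ and $\hat g(G^+)=2$;*
- (S2) *no proper minor of $G$ is heavy;*
- (S3) *$\mu G^+$ is not projective for some minor-operation $\mu$.*

*Proof.* Let $\hat g(G^+)=2$. If $\hat g(G)=0$, then (C1) contradicts (C3), and if $\hat g(G)=2$, it contradicts (C2). Given (S1), conditions (C1) and (C3) are (S2) and (S3). Condition (C2) then holds automatically, since otherwise $G$ would be a Kuratowski graph and $G^+$ would be projective. ∎

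Let $G\in\mathcal S_1$ and let $\mu$ be as in (S3). By (S2), $\mu G$ is planar. Hence $x$ and $y$ lie in one component of $\mu G$, and adding $xy$ to this component gives Euler genus 2. By Theorem 2.1 and (S2), $G$ is connected. We may assume that $\mu G$ is connected too, because a deleted cut-edge can be contracted instead. By (S2), no non-terminal vertex of $G$ has degree 2.

## 4. Cycles and splits

A *split* of $G$ is a partition $(X,Y)$ of $V(G)$ into connected sets, with $x\in X$ and $y\in Y$, such that both $G^+/X$ and $G^+/Y$ are nonplanar. The contracted vertices are called $x^*$ and $y^*$. The edges of $G$ between $X$ and $Y$ are the *legs*. By Lemma 2.3(a), if $G$ has a split, then $G^+$ is not projective. We prove the converse for planar graphs.

**Lemma 4.1.** *Let $H$ be a connected graph drawn in the sphere so that $x$ and $y$ share no face. Let $\Phi$ be the face of $H-x$ containing $x$. Then the boundary of $\Phi$ contains a cycle $C$ separating $x$ from $y$, and one of the following holds.*

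(a) *The bridges $B_x,B_y$ of $C$ that contain $x,y$ overlap.*

(b) *$H$ is the union of connected graphs $H_1\ni x$ and $H_2\ni y$ that share only a set $S$ of one or two vertices of $C$. Some face of $H_1$ is incident with $x$ and with all of $S$. If $S=\{s,t\}$, then the path $sxt$ is a proper minor of $H_1$.*

*Proof.* Every face of $H$ inside $\Phi$ is incident with $x$. So $y$ is not in the closure of $\Phi$, and $C$ exists. Each edge of $C$ shares a face with $x$. Since $\Phi$ touches every edge of $C$,

$$\text{no path of } H-x \text{ joins two vertices of } C \text{ through the open disc containing } x. \tag{1}$$

If $B_x$ or $B_y$ has only one attachment, then (b) holds with this vertex as $S$. Otherwise, if (a) fails, all attachments of $B_x$ lie on an arc $A$ between consecutive attachments $s,t$ of $B_y$.

Let $H_1$ consist of $A$, $B_x$, and all bridges attached to the interior of $A$. These bridges attach only to $A$. This follows from (1) for those in the disc containing $x$; the others cannot overlap $B_y$. Let $H_2$ be the rest of $H$. The face of $H_1$ containing the other arc of $C$ is incident with $s$, $t$ and $x$. Since $B_x$ has two attachments on $A$, the path $sxt$ is a proper minor of $H_1$. ∎

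**Lemma 4.2.** *If $H$ is connected and planar and $H^+$ is not projective, then $H$ has a split.*

*Proof.* A split of a minor extends to a split of $H$, so we may assume that $H$ is minor-minimal. Draw $H$ in the sphere. By Observation 2.2(ii), no face at $x$ meets a face at $y$. Let $C$ be given by Lemma 4.1, and let $D$ be the corresponding cycle with $x$ and $y$ exchanged.

Suppose that (b) holds for $C$. Contract $H_1$ to a single vertex if $|S|=1$, and replace it by the path $sxt$ otherwise. Call this proper minor $H'$. Any embedding of $H'^+$ yields one of $H^+$ in the same surface. For $|S|=1$ this is Observation 2.2(i), and for $|S|=2$ we insert $H_1$ in a thin disc along $sxt$. This contradicts minimality. So (a) holds for $C$, and likewise for $D$.

Let $Y$ be the component of $H-V(C)$ containing $y$, and let $X=V(H)\setminus Y$. Then $X$ is connected, and $H^+/Y$ is nonplanar. The faces at $y$ avoid $C$, so $D$ lies in $Y$. Thus $X$ lies in the component $X'$ of $H-V(D)$ containing $x$. The nonplanar graph $H^+/X'$ is a minor of $H^+/X$. ∎

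A split of $G$ *survives* $\mu$ if $\mu G$ is planar, $\mu$ does not contract a leg, and the split induces a split of $\mu G$.

**Corollary 4.3.** *Every $G\in\mathcal S_1$ has a split that survives some minor-operation.*

*Proof.* Apply Lemma 4.2 to $\mu G$, with $\mu$ as at the end of Section 3, and undo $\mu$. ∎

## 5. Frames

A *cell* is a copy of $K_4$ (type T) or of $K_{2,3}$ (type Q). Its *key* vertices are all four vertices of $K_4$, or the three vertices of degree 2 in $K_{2,3}$. A cell together with one new vertex is nonplanar exactly when the new vertex is adjacent to all key vertices. Every proper minor of a cell is outerplanar.

A *frame* consists of disjoint cells $X$ and $Y$, having $x$ and $y$ as key vertices, and of legs between them. We require that every key vertex other than $x,y$ has a leg. Thus $(X,Y)$ is a split. A leg is *spare* if deleting it leaves a frame. The cycles $C=X-x$ and $D=Y-y$ are labelled as follows.

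- Type T: $C=a_1a_2a_3$ and $D=c_1c_2c_3$.
- Type Q: $C=a_1b_1a_2b_2$ with $x$ adjacent to $b_1,b_2$, and $D=c_1d_1c_2d_2$ with $y$ adjacent to $d_1,d_2$.

So the $a_i$ and $c_i$ are key vertices, and the $b_i$ and $d_i$ are not.

**Table 1.** Seventeen frames. The last column is explained in Section 8.

| Frame | Types of $X,Y$ | Legs | Parent |
|---|---|---|---|
| $F_1$ | QQ | $a_1c_1,\ a_2c_2,\ xd_1$ | |
| $F_2$ | TQ | $a_1c_1,\ a_2c_1,\ a_3c_2,\ xd_1$ | |
| $F_3$ | QQ | $a_1c_1,\ a_2d_1,\ b_1c_2,\ xd_1$ | |
| $F_4$ | QQ | $a_1c_1,\ a_2d_1,\ b_1c_2,\ xd_2$ | |
| $F_5$ | QQ | $a_1c_1,\ a_2d_1,\ b_1c_2,\ xc_1$ | |
| $F_6$ | TQ | $a_1c_1,\ a_2d_1,\ a_3c_2,\ xd_1$ | $F_3$ |
| $F_7$ | TQ | $a_1c_1,\ a_2d_1,\ a_3c_2,\ xd_2$ | $F_4$ |
| $F_8$ | TQ | $a_1c_1,\ a_2d_1,\ a_3c_2,\ xc_1$ | $F_5$ |
| $F_9$ | QT | $a_1c_1,\ a_2c_3,\ b_1c_2,\ xc_1$ | $F_5$ |
| $F_{10}$ | TT | $a_1c_1,\ a_2c_3,\ a_3c_2,\ xc_1$ | $F_8$ |
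| $F_{11}$ | QQ | $a_1c_1,\ a_2c_2,\ b_1d_1,\ b_1d_2$ | |
| $F_{12}$ | TQ | $a_1c_1,\ a_2c_2,\ a_3d_1,\ a_3d_2$ | $F_{11}$ |
| $F_{13}$ | QQ | $a_1c_1,\ a_2d_1,\ b_1c_2,\ b_2d_2$ | |
| $F_{14}$ | QQ | $a_1c_1,\ a_1c_2,\ a_2c_2,\ b_1d_1,\ b_2d_2$ | |
| $F_{15}$ | QQ | $a_1c_1,\ a_2c_2,\ a_2d_1,\ b_1c_2,\ b_1d_1$ | |
| $F_{16}$ | TQ | $a_1c_1,\ a_2c_2,\ a_2d_1,\ a_3c_2,\ a_3d_1$ | $F_{15}$ |
| $F_{17}$ | TT | $a_1c_1,\ a_2c_2,\ a_2c_3,\ a_3c_2,\ a_3c_3$ | $F_{16}$ |

Let $\mathcal A$ consist of the four graphs $K\cup(K'-uy)$, where $K$ and $K'$ are Kuratowski graphs sharing only the vertex $u$, with $xu\in E(K)$ and $uy\in E(K')$.

Now let $C$ and $D$ be any two disjoint cycles, and call the edges between them legs. We need two configurations of legs $pq$ with $p\in C$ and $q\in D$.

- A *twist on $D$* consists of legs $p_iq_i$ for $1\le i\le4$. The $q_i$ are distinct and appear in this order on $D$, and $\{p_1,p_3\}$ and $\{p_2,p_4\}$ lie on disjoint arcs of $C$. Twists on $C$ are defined symmetrically.
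- A *square* consists of the legs $p_iq_j$ for $i,j\in\{1,2\}$ and a leg $p_3q_3$, with six distinct ends.

A twist gives a $K_{3,3}$-minor: contract the two arcs. A square gives a $K_5$-minor: contract $p_3q_3$.

**Lemma 5.1.** *Suppose that there are three disjoint legs, and that the legs cannot be drawn in an annulus bounded by $C$ and $D$. Then there is a square, or a twist with at least three distinct ends on each cycle.*

*Proof.* Let $p_iq_i$ for $i=1,2,3$ be disjoint legs. They divide the annulus into three regions. The $i$th region lies between the arc $C_i$ from $p_i$ to $p_{i+1}$ and the arc $D_i$ from $q_i$ to $q_{i+1}$, with indices modulo 3.

Suppose that a leg $pq$ fits in no region. Any $p_i$ and $q_j$ share a region, so by symmetry $p$ is interior to $C_1$ and $q\notin D_1$. Then $p_1q_1,\ pq,\ p_2q_2,\ p_3q_3$ is the required twist.

Otherwise two legs $pq'$ and $p'q$ cross in one region, say with $p$ before $p'$ on $C_1$ and $q$ before $q'$ on $D_1$. If their ends are $p_1,p_2,q_1,q_2$, we have a square. If not, we may assume by symmetry that $p\ne p_1$. Then $p_1q_1,\ pq',\ p'q,\ p_3q_3$ is the required twist. ∎

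A *fork* consists of a cell $Z$ with a chosen vertex $p$, a disjoint 4-cycle $u_1qu_2r$, and the following edges: $pu_1$ and $pu_2$, the edges from $q$ to all key vertices of $Z-p$, and one edge from $r$ to $Z-p$.

**Lemma 5.2.** *Forks, $K_{4,4}-e$, and $K_{4,5}$ minus a matching of size four are not projective.*

*Proof.* For a fork, apply Lemma 2.3(b) with $W=V(Z)-p$ and $\{s,t\}=\{p,q\}$.

A bipartite projective graph on $n\ge3$ vertices has at most $2n-2$ edges. This excludes $K_{4,4}-e$, and it forces all faces of an embedding of the third graph to be 4-cycles. For vertices $u,v$ in its class of size four, the facial angles $uwv$ then come in pairs. But if $u,v$ are consecutive around the vertex of degree 4 in the other class, there are exactly three such angles. ∎

## 6. Splits in cascades

Throughout this section, $G\in\mathcal S_1$.

**Lemma 6.1.** *If all legs of some split are incident with one non-terminal vertex $u$, then $G\in\mathcal A$.*

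*Proof.* The graph $G$ is the union of $G_1\ni x$ and $G_2\ni y$, which share only $u$, and both $G_1+xu$ and $G_2+uy$ are nonplanar. By Theorem 2.1, we may assume that $G_1$ is nonplanar and $G_2$ is planar.

Reduce $G_1$ to a Kuratowski graph $K$, and reduce $G_2$ to $K'-uy$ for a Kuratowski graph $K'$. The resulting minor is nonplanar and has the split $(V(K),V(K')-u)$. By (S2), it equals $G$.

The operation $\mu$ of (S3) makes $G$ planar, so it acts on $K$. Moreover $\mu K+xu$ is nonplanar, since otherwise $\hat g(\mu G^+)\le\hat g(K')=1$. If $xu\notin E(K)$, then $K=K_{3,3}$, and $\mu K+xu$ has at most nine edges and is not $K_{3,3}$. It would then be planar. Hence $xu\in E(K)$. ∎

**Lemma 6.2.** *Let $J$ be nonplanar and let $J-z$ be connected. Suppose that every minor-operation in $J-z$ that keeps $J-z$ connected makes $J$ planar. Then one of the following holds.*

(a) *$J-z$ is a cell, and $z$ is adjacent to all its key vertices.*

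(b) *The vertex $z$ has at most two neighbours, and they are nonadjacent. The graph $J-z$ is a Kuratowski graph, possibly with the edge between these neighbours removed.*

*Proof.* Let $K$ be a Kuratowski subgraph of $J$. Every vertex $v\ne z$ is a branch vertex of $K$. Otherwise we could contract an edge of $J-z$ at $v$, chosen in $K$ if $v\in K$. Hence $K-z$ is a connected spanning subgraph of $J-z$. It equals $J-z$, since any further edge could be deleted.

If $z$ is a branch vertex, we have (a). If $z$ subdivides an edge $pq$, a third neighbour $r$ of $z$ would be adjacent to $p$ or $q$, say to $p$. We could then delete $pr$, because contracting $zp$ restores it. If $z\notin K$, the neighbours of $z$ are pairwise nonadjacent for the same reason. Three such neighbours would give $J=K_{3,4}$, from which an edge can be deleted. So (b) holds in these two cases. ∎

Let $(X,Y)$ be a split with $G/Y$ nonplanar. By (S2), Lemma 6.2 applies to $(J,z)=(G/Y,y^*)$ and to $(J,z)=(G^+/X,x^*)$. Since $G$ is projective, Lemma 2.3(a) shows that $G/X$ is planar. In particular, $y$ has no leg.

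**Lemma 6.3.** *Let $G\notin\mathcal A$, and suppose that $x$ has a leg in a split that survives $\mu$. Then $G$ is a frame, $\mu$ deletes a leg $xv$, and $\mu G$ is a planar frame in which no terminal has a leg.*

*Proof.* Choose such a split $(X,Y)$ with $X$ minimal. The graph $G/Y=G^+/Y$ is nonplanar. The terminal $x$ has no leg in $\mu G$, because $\mu G/Y$ is planar and $\mu G^+/Y$ is not. So $\mu$ deletes the only leg $xv$ at $x$.

Apply Lemma 6.2 to $G/Y$. In case (b), $N(Y)=\{x,p\}$ for some $p\neq x$, since $\mu G$ has a leg. Then $(X-p,Y+p)$ also survives $\mu$, contrary to the choice of $X$. So $G[X]$ is a cell, and $x$ is a key vertex because $\mu G/Y$ is planar.

Now apply Lemma 6.2 to $G^+/X$. In case (b), all legs end at one vertex other than $y$, contrary to Lemma 6.1. So $G[Y]$ is a cell, and $y$ is a key vertex because $G/X$ is planar. Since $(X,Y)$ is a split of $\mu G$, this graph is a frame. ∎

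**Lemma 6.4.** *Let $G\notin\mathcal A$. If $(X,Y)$ is a split, $x$ has no leg, and $G[X]-x$ contains a cycle, then $G/Y$ is planar.*

*Proof.* Suppose not, and apply Lemma 6.2 to $G/Y$. In case (a), $x$ would not be a key vertex, and $G[X]-x$ would be a star. So (b) holds, and $N(Y)=\{s,t\}$ by Lemma 6.1. The set $W=X\setminus\{s,t\}$ is connected, $G[X]+st$ is nonplanar, and $s,t,y$ are pairwise nonadjacent.

Let $G'=G[Y\cup\{s,t\}]$. The graph $G^+/W$ has $G^+/X$ as a minor, so it contains a Kuratowski subgraph $K$. We find a minor-operation in $G'$ that keeps $G'$ connected and $G^+/W$ nonplanar.

If some vertex of $G'$ is not a branch vertex of $K$, contract an edge of $G'$ at that vertex, chosen in $K$ if possible. Otherwise $G'$ has at most six vertices. As $G^+/X$ is nonplanar, this forces $G[Y]=K_4$, and $K$ is a subdivision of $K_{3,3}$. Delete an edge of this $K_4$ that is not in $K$.

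The resulting minor is nonplanar, since $G'$ still joins $s$ to $t$. By Lemma 2.3(b) with $r=y$, it is heavy. This contradicts (S2). ∎

**Lemma 6.5.** *Let $G\notin\mathcal A$, and let $(X,Y)$ be a split that survives $\mu$ and in which no terminal has a leg. Then $G$ is a frame with cells $X,Y$ and has a spare leg. It contains a square, or a twist with at least three ends on each cycle.*

*Proof.* Lemma 4.1, applied to $\mu G/Y$, shows that $G[X]-x$ contains a cycle. By Lemma 6.4, $G/Y$ is planar, and so is $G/X$ by symmetry. Each of the following steps also holds with $x$ and $y$ exchanged.

**Step 1.** *$G-x$ is nonplanar.*

Lemma 4.1 gives a cycle $C$ separating $x$ from $y^*$ in a drawing of $G/Y$. Let $B$ be the bridge of $C$ in $G$ that contains $Y$. Contracting its interior gives a planar graph, so $C\cup B$ is nonplanar by Observation 2.2(v). This subgraph avoids $x$.

**Step 2.** *If $(X',Y')$ is any split with $G/Y'$ planar, then $|N(Y')|\ge3$.*

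We have $x\notin N(Y')$. By Lemma 6.1, it remains to exclude $N(Y')=\{s,t\}$. In that case $G[X']+st$ is planar and $G-y$ is not. So $G[Y'\cup\{s,t\}]-y+st$ is nonplanar, by Observation 2.2(i). Contract an edge of $G[Y']$ at $y$. The result contains $G-y$, and it is heavy by Lemma 2.3(b) with $r=x$. This contradicts (S2).

Call a cycle a *rim of $x$* if it has exactly two bridges, one being the star of $x$ and the other containing $y$, and these bridges overlap. We also require that $x$ has degree 2 or that the cycle is a triangle.

**Step 3.** *If $(X',Y')$ is any split with $G/Y'$ planar, then $X'$ contains a rim $C$ of $x$ such that every component of $G[X']-V(C)-x$ has exactly one neighbour on $C$.*

Apply Lemma 4.1 to $G/Y'$, with $y^*$ and $x$ in the roles of $x$ and $y$, to get a cycle $C$. Suppose that (b) holds, and let $W$ be the component of $G-S$ containing $Y'$. Its complement is a connected subset of $X'$. The graph $G^+/W$ is nonplanar; otherwise the drawing of $H_1$ and Observation 2.2(v) would make $G^+/Y'$ planar. So $(V(G)\setminus W,W)$ is a split, and it contradicts Step 2.

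Thus the bridge containing $x$ overlaps the bridge $B$ containing $Y'$. As in Step 1, $C\cup B$ is nonplanar. Delete all other bridges, contract the interior of the first bridge to $x$, and keep as few edges at $x$ as the overlap permits. This minor is nonplanar and has a split, so it equals $G$.

Hence $x$ has degree 2, or it has degree 3 and its neighbours are exactly the attachments of $B$. In the latter case $C$ is a triangle, because no non-terminal has degree 2. So $C$ is a rim. The claim about components follows from (1).

**Step 4.** *$X=V(C)+x$ and $Y=V(D)+y$ for rims $C$ and $D$.*

Take rims $C\subseteq X$ and $D\subseteq Y$ from Step 3, and put $Y_0=V(D)+y$. Then $(V(G)\setminus Y_0,Y_0)$ is a split, and $G/Y_0$ is planar by Lemma 6.4. Step 3 gives a rim $C'$ for this split. In a drawing of $G/Y_0$, each of $C$ and $C'$ bounds the face of $G/Y_0-x$ containing $x$. Hence $C'=C$.

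Let $M$ be a component of the graph left after deleting $C$, $D$, $x$ and $y$. It has exactly one neighbour $p$ on $C$ and, by symmetry, exactly one neighbour $q$ on $D$. Another vertex of $C$ is joined to $D$ by a path avoiding $M$. So $G[M\cup\{p,q\}]+pq$ is a minor of $G/Y_0$ and is planar. By Observation 2.2(i), replacing $M$ by the edge $pq$ gives a heavy proper minor. Therefore no such $M$ exists.

**Step 5.** *There is a square or a twist as stated.*

By Lemma 5.1, it suffices to find three disjoint legs. If there are none, König's theorem gives two vertices that meet all legs. By Step 2, they are some $p\in C$ and $q\in D$. Both $G[X+q]+pq$ and $G[Y+p]+pq$ are planar. Hence $G$ is planar, a contradiction.

**Step 6.** *$G[X]$ is a cell.*

This is clear if $x$ has degree 3. Otherwise its neighbours $b_1,b_2$ divide $C$ into two arcs. Both arcs have interior vertices, and all of these have legs. Suppose that one arc $A$ has at least two interior vertices. Contracting any edge of $A$ preserves the split, so it is enough to find one whose contraction preserves nonplanarity.

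For a twist on $D$, extend its two arcs to a partition of $V(C)$. Only two edges of $C$ join the parts, and $A$ has at least three edges. Contract an edge of $A$ inside a part.

For a square or a twist on $C$, contract an edge of $A$ at a vertex that the configuration does not use. Such a vertex exists unless $A$ consists precisely of the four ends of a twist. In that case, extend the two arcs of the twist to a partition of $V(D)$. The twist joins $b_1$ and $b_2$ to different parts. So a leg at an interior vertex of the other arc of $C$ can replace the leg at $b_1$ or $b_2$, and this frees a vertex of $A$.

Thus $G$ is a frame. An operation inside a cell makes that cell outerplanar and destroys the split. So $\mu$ deletes a spare leg. ∎

## 7. The class $\mathcal S_1$

It remains to list the frames allowed by Lemmas 6.3 and 6.5. We relabel the cells freely.

**Lemma 7.1.** *In the situation of Lemma 6.3, $G$ is one of $F_1,\dots,F_{10}$.*

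*Proof.* Put $H=G-xv$. No leg of $H$ is spare in $G$, since deleting it would leave $G/Y$ nonplanar. This gives the first of two facts.

- (A) If $v$ is a key vertex, then each leg of $H$ at $v$ is the only leg at its other end, and that end is a key vertex.
- (B) If $v$ is not a key vertex, then $H^+/xy$ is projective.

For (B), note that $G-yv$ is nonplanar and $G^+-yv$ is a subdivision of $H^+/xy$.

Say that $H$ is *pinched at $(p,q)$*, where $p\in C$ and $q\in D$, if its legs are exactly the edges from $p$ to the key vertices of $D-q$ and from $q$ to the key vertices of $C-p$.

**Case 1: $H$ is pinched at $(p,q)$.**

Suppose first that $v=q$. If $Y$ has type T, delete the edge of $D-q$. If $Y$ has type Q and $q=c_1$, contract $pc_2$. If $q=d_1$, delete $yd_1$. Each time the graph stays nonplanar, and with the edge $xy$ it contains a subdivided fork with cell $X$. This contradicts (S2).

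Suppose next that $v\ne q$ is a key vertex. By (A), $Y$ has type Q, $q=c_1$, $v=c_2$, and $p$ is a key vertex. If $X$ has type Q, the legs of $H$ are $a_1c_1$ and $a_2c_2$. Then $H$ is also pinched at $(a_1,v)$, which was just excluded. If $X$ has type T, let $p=a_3$. Then $G-a_1a_2$ contains the cell with classes $\{a_1,a_2\}$ and $\{x,a_3,c_1\}$. This graph is nonplanar, and with $xy$ it is a fork with 4-cycle $d_1c_2d_2y$. Again (S2) fails.

So $v\ne q$ is not a key vertex. If $q$ is not a key vertex, then $H^+/xy$ is a fork, contrary to (B). By symmetry, $p$ is a key vertex too. Hence $G$ is $F_1$ or $F_2$.

**Case 2: $H$ is not pinched.**

We claim that the legs of $H$ form a matching. Suppose that some vertex, say $q\in D$, has two legs. As these are not spare, they end at key vertices $a_1,a_2$ that have no other legs. Legs at both $b_1$ and $b_2$ would end in $D-q$ and create a twist in the planar graph $H$. So all remaining legs start at one vertex $p$. Since none is spare, $H$ is pinched at $(p,q)$, a contradiction.

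The matching covers all key vertices of $C$ and $D$, and each of its edges has a key end. For types TT, TQ and QT this determines $H$. By (A), we obtain $F_{10}$ for TT, one of $F_6,F_7,F_8$ for TQ, and $F_9$ for QT.

For QQ, count the legs with two key ends. If there are two, $H$ is pinched. If there is one, (A) gives $F_3$, $F_4$ or $F_5$. If there is none, the legs are $a_id_i$ and $b_ic_i$ for $i=1,2$, and $v$ is not a key vertex by (A). But then $H^+/xy$ is $K_{4,5}$ minus a matching of size four, contrary to (B). ∎

**Lemma 7.2.** *In the situation of Lemma 6.5, $G$ is one of $F_{11},\dots,F_{17}$.*

*Proof.* By (S2),

$$\text{every spare leg belongs to every twist and every square.} \tag{2}$$

Suppose first that Lemma 6.5 gives a twist, say on $D$. Then $Y$ has type Q. Let $P$ be the set of ends on $C$ of the two twist legs at $c_1,c_2$, and let $R$ be the corresponding set for $d_1,d_2$. These sets lie on disjoint arcs, and $|P\cup R|\ge3$.

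**Case 1: $P\cup R$ contains all key vertices of $C$.**

By (2), there are no other legs. The possibilities are as follows.

| Type of $X$ | $P$ | $R$ | Outcome |
|---|---|---|---|
| T | $a_1,a_2$ | $a_3$ | $F_{12}$ |
| T | $a_1$ | $a_2,a_3$ | no spare leg |
| Q | $a_1,a_2$ | $b_1$ | $F_{11}$ |
| Q | $b_1$ | $a_1,a_2$ | no spare leg |
| Q | $a_1,b_1$ | $a_2,b_2$ | $F_{13}$ |
| Q | $a_1$ | $a_2,b_1$ | excluded below |
| Q | $a_1,b_1$ | $a_2$ | excluded below |

In the sixth row, let $a_2d_1$ be a leg. Then $G-yd_2$ contains the twist, and $G^+-yd_2$ is a subdivided fork with $p=a_1$ and $q=d_1$. In the last row, let $a_1c_1$ be a leg. Then $G/a_1c_1$ contains $K_{3,3}$ with one class $\{b_1,d_1,d_2\}$, and contracting $xy$ as well gives $K_{4,4}-e$. Both contradict (S2).

**Case 2: $P\cup R$ misses a key vertex of $C$.**

Then $X$ has type Q and $P\cup R=\{a_1,b_1,b_2\}$. By (2), there is exactly one more leg $a_2q$. If the twist leg at $q$ started at some $b_i$, it would be spare and $a_2q$ could replace it, contrary to (2). So $a_1q$ is a leg.

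Now $a_1q$, $a_2q$, any leg at $b_1$, and any leg at $b_2$ form a twist on $C$. One of $P,R$ is a single vertex with two legs. By (2) applied to the new twist, these legs end at $c_1$ and $c_2$. If $P=\{a_1\}$, then $G$ is $F_{14}$. Otherwise we may take $P=\{b_2\}$ and $q=d_1$. Then $G-yd_2$ is nonplanar, and $G^+-yd_2$ is a subdivided fork with $p=b_2$. This contradicts (S2).

**Case 3: Lemma 6.5 gives a square.**

Label it as in Section 5. Its four legs $p_iq_j$ with $i,j\le2$ are spare. We claim that there is no leg outside the square. By (2), such a leg is the only leg at a key vertex. So we may assume that it is $a_1q$, that $X$ has type Q, and that $\{p_1,p_2,p_3\}=\{b_1,a_2,b_2\}$.

- If $p_3=a_2$, choose $j\le2$ with $q_j\ne q$. Then $a_1q,\ b_1q_j,\ a_2q_3,\ b_2q_j$ is a twist.
- If $p_3=b_2$ and $q=q_3$, then $b_2q_3$ is spare, and $a_1q$ can replace it in the square.
- If $p_3=b_2$ and $q\ne q_3$, choose $\{i,j\}=\{1,2\}$ so that $q_j\ne q$ and $q_j$ does not lie between $q$ and $q_i$ on the path $D-q_3$. Then $a_1q,\ b_1q_j,\ a_2q_i,\ b_2q_3$ is a twist.

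Each alternative contradicts (2), and $p_3=b_1$ is symmetric to $p_3=b_2$. This proves the claim.

So the square covers all key vertices of both cycles. If $p_3$ and $q_3$ are key vertices, then $G$ is $F_{15}$, $F_{16}$ or $F_{17}$. Otherwise we may assume that $q_3=d_1$ and $\{q_1,q_2\}=\{c_1,c_2\}$.

If $X$ has type T, delete $p_1p_2$. If it has type Q, we may assume that $b_2$ has no leg. Contract the edge from $b_2$ to $x$ if $p_3=b_1$, and to the key vertex among $p_1,p_2$ otherwise. In the resulting graph $G'$, both $x$ and $p_3$ are adjacent to $p_1$ and $p_2$. So $G'$ contains $K_{3,3}$ with classes $\{p_1,p_2,d_1\}$ and $\{c_1,c_2,p_3\}$. Adding $d_2$ and $x$ to these classes gives $K_{4,4}-e$ in $G'^+/xy$. This contradicts (S2). ∎

## 8. Embeddings of the minors

**Lemma 8.1.** $\mathcal A\subseteq\mathcal S_1$.

*Proof.* Let $G=K\cup(K'-uy)$. Then $\hat g(G)=1$. The graph $G-xu$ has the split $(V(K)-u,V(K'))$, which gives (S3). The graph $G+uy$ has an embedding of Euler genus 2 in which $ux$ and $uy$ are consecutive at $u$. Hence $\hat g(G^+)=2$.

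An operation in $K$ makes $G$ planar. After an operation $\mu$ in $K'-uy$, Observation 2.2(i) gives $\hat g(\mu G^+)\le\hat g(K)=1$. So (S2) holds. ∎

All embeddings needed for the frames come from one picture. The graph $K_{2,3}$ with classes $\{d_1,d_2\}$ and $\{z,z_1,z_2\}$ embeds in the projective plane with two faces: the 4-cycle $d_1z_1d_2z_2$ and an octagon $z\,d_1z_1d_2\,z\,d_1z_2d_2$. For a cell $Y$ of type Q we use two such octagons, with corners numbered $1,\dots,8$:

$$\omega_1=(c_1,d_1,y,d_2,c_1,d_1,c_2,d_2),\qquad \omega_2=(c_2,d_1,y,d_2,c_2,d_1,c_1,d_2).$$

To read a row of Table 2, place the listed vertices in the given order on a circle inside the octagon. Draw the edges among them as chords, and join each vertex to the corners in parentheses. The chords do not cross and the corner numbers go around once, so this is an embedding.

In the table, $\Gamma=F^+$, and $\Gamma(nb_j)$ denotes $\Gamma-nb_j+b_1b_2$. This graph has both $\Gamma-nb_j$ and $\Gamma/nb_{3-j}$ as minors.

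**Table 2.** Embeddings in the projective plane.

| $F$ | Graph | Octagon | Vertices and corners |
|---|---|---|---|
| $F_5$ | $\Gamma_{a_1}$ | $\omega_1$ | $x(1,3),\ b_2(5),\ a_2(6),\ b_1(7,1)$ |
| $F_5$ | $\Gamma_{a_2}$ | $\omega_1$ | $a_1(1),\ b_2(2),\ x(3,5),\ b_1(6,7)$ |
| $F_5$ | $\Gamma(xb_1)$ | $\omega_1$ | $a_1(1),\ b_2,\ x(3,5),\ a_2(6),\ b_1(7)$ |
| $F_5$ | $\Gamma(xb_2)$ | $\omega_1$ | $x(1,3),\ a_1(5),\ b_2,\ a_2(6),\ b_1(7)$ |
| $F_{11}$ | $\Gamma_{a_2}+b_2d_1+b_2d_2$ | $\omega_2$ | $b_1(8,1,2),\ x(3),\ b_2(4,5,6),\ a_1(7)$ |
| $F_{13}$ | $\Gamma_{a_1}$ | $\omega_1$ | $b_1(7,1),\ x(3),\ b_2(4,5),\ a_2(6)$ |
| $F_{13}$ | $\Gamma_{a_2}$ | $\omega_2$ | $b_1(1,2),\ x(3),\ b_2(4,6),\ a_1(7)$ |
| $F_{13}$ | $\Gamma/b_2d_2$ | $\omega_2$ | $b_1(1),\ x(3,4),\ a_2(4,6),\ a_1(7,8)$ |
| $F_{14}$ | $\Gamma_{a_2}$ | $\omega_2$ | $b_1(1,2),\ x(3),\ b_2(4,5),\ a_1(5,7)$ |
| $F_{14}$ | $\Gamma(xb_2)$ | $\omega_2$ | $a_2(1),\ b_1(2),\ x(3),\ a_1(5,7),\ b_2(8)$ |
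| $F_{14}$ | $\Gamma(a_1b_1)$ | $\omega_2$ | $a_2(1),\ b_1(2),\ x(3),\ b_2(4),\ a_1(5,7)$ |
| $F_{14}$ | $\Gamma/b_1d_1$ | $\omega_2$ | $a_2(1,2),\ x(2,3),\ b_2(4),\ a_1(5,6,7)$ |
| $F_{15}$ | $\Gamma_{a_1}$ | $\omega_1$ | $b_1(7,1,2),\ x(3),\ b_2(5),\ a_2(6,7)$ |
| $F_{15}$ | $\Gamma(a_2b_1)$ | $\omega_2$ | $b_1(1,2),\ x(3),\ b_2,\ a_2(5,6),\ a_1(7)$ |

**Lemma 8.2.** *The frames $F_1,\dots,F_{17}$ belong to $\mathcal S_1$.*

*Proof.* Each frame $F$ in Table 1 has a leg at $x$, a twist, or a square, so it is nonplanar. Each has a spare leg, which gives (S3). It remains to prove (S2) and the bounds $\hat g(F)\le1$ and $\hat g(F^+)\le2$.

We begin with (S2) for the nine frames without a parent. Deleting any spare leg of these frames leaves a planar graph, so those operations need no further attention. By Observation 2.2(iii), an embedding of $\Gamma_v$ deals with both operations on all three edges at $v$. Define the permutations

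$$\rho=(x\,a_1)(y\,c_1),\qquad \sigma=(x\,y)(a_1\,c_1)(a_2\,c_2)(b_1\,d_1)(b_2\,d_2).$$

**$F_5$.** The permutation $\rho\sigma$ is an automorphism of $\Gamma$, so Table 2 covers all edges except $xc_1$. The graph $F_5/xc_1$ is planar, because deleting the contracted vertex leaves an 8-cycle with two noncrossing chords.

**$F_{11}$.** Automorphisms of $\Gamma$ permute the edges $xy,a_1c_1,a_2c_2$ transitively. The table row contains all four edges $b_id_j$, so it also serves with the cells exchanged. Hence $\Gamma_v$ is projective for all six key vertices $v$. Only the contractions of $b_1d_1$ and $b_1d_2$ remain, and they are symmetric. The graph $F_{11}/b_1d_1$ is planar: it arises from the planar graph $(F_{11}-b_1d_2)/b_1d_1$ by joining the two neighbours of $y$.

**$F_{13}$.** Both $\rho$ and $\sigma$ are automorphisms of $\Gamma$. So $\Gamma_v$ is projective for all six key vertices, and the table also covers the contraction of $b_2d_2$.

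**$F_{14}$.** Use the automorphisms $(b_1\,b_2)(d_1\,d_2)$ and $(x\,y)(a_1\,c_2)(a_2\,c_1)(b_1\,d_1)(b_2\,d_2)$. Only the contraction of $a_1c_2$ remains. It gives a planar graph: draw the contracted vertex outside the hexagon $b_1a_2b_2d_2c_1d_1$, and $x,y$ inside.

**$F_{15}$.** Use $\rho$ and $\sigma$. The deletion of $a_2b_2$ is covered by Observation 2.2(iii) at $b_2$. The remaining operations contract an edge of the $K_4$ on $\{a_2,b_1,c_2,d_1\}$. By Observation 2.2(iv), each gives a minor of the frame minus a spare leg, which is planar.

**$F_1,\dots,F_4$.** Write $F=H+xd$, where $xd$ is the leg at $x$. First, $\Gamma_y=(H^+)_y$ is projective. For $F_1$, $F_3$ and $F_4$, this follows from $H\subseteq F_{11}$ or $H\subseteq F_{13}$. For $F_2$, use the octagon $(x,d_1,c_1,d_2,x,d_1,c_2,d_2)$ with $a_1(1,3),\ a_2(3,5),\ a_3(5,7)$, and draw $d_1d_2$ in the other face. This covers the edges at $y$ and, by Observation 2.2(iv), the contraction of $xd$.

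For any other operation $\mu$, it suffices to embed $\mu H^+$, because $xd$ can be drawn along the path $xyd$. Draw $H$ in the plane with $x$ inside $C$ and $y$ outside $D$. Every vertex of $C$ shares a face with $x$, and every vertex of $D$ shares a face with $y$. By Observation 2.2(ii), we only need a face at $x$ to meet a face at $y$.

This happens if $\mu$ contracts a leg. Otherwise, by symmetry, $\mu$ acts inside $X$ or deletes the only leg at a key vertex $a$ of $C$. It is then enough to bring $x$ onto a face between $C$ and $D$.

- If $\mu$ deletes an edge of $C$ or contracts an edge at $x$, this is already so.
- If $\mu$ deletes an edge at $x$ or contracts an edge of $C$, the neighbours of $x$ lie on one edge of $C$. Move $x$ across that edge.
- If $\mu$ deletes the only leg at $a$, exchange the positions of $x$ and $a$.

This proves (S2) for the nine frames. In each of them $y$ has degree 2, so $F/yd_1$ is nonplanar. By (S2), the graph $(F/yd_1)^+=F-y+d_1d_2+xd_1$ is projective. Subdividing $d_1d_2$ by $y$ gives $\hat g(F)\le1$. In this embedding both terminals are adjacent to $d_1$, so Observation 2.2(ii) gives $\hat g(F^+)\le2$.

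Each of the other eight frames is $F'=F_b$, where $F$ is its parent and $b$ is $b_2$ or $d_2$. Here $b_1$ is renamed $a_3$, or $d_1$ is renamed $c_3$. The genus bounds pass from $F$ to $F'$ by Observation 2.2(iii).

So does (S2). If $\mu$ acts outside the new triangle $pqr$, then $\mu F'=(\mu F)_b$, which is not heavy. The graph $F'-pq$ is isomorphic to $F/br$, which is not heavy either. Contractions in the triangle are covered by Observation 2.2(iv). ∎

**Theorem 8.3** (Mohar and Škoda [8]). *The class $\mathcal S_1$ has exactly 21 members up to isomorphism: the four graphs in $\mathcal A$ and the frames $F_1,\dots,F_{17}$.*

*Proof.* These graphs are in $\mathcal S_1$ by Lemmas 8.1 and 8.2. Conversely, let $G\in\mathcal S_1\setminus\mathcal A$ and take a split from Corollary 4.3. If a terminal has a leg, Lemmas 6.3 and 7.1 apply. Otherwise Lemmas 6.5 and 7.2 apply. In both cases $G$ is in Table 1.

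It remains to see that the 21 graphs are distinct. The members of $\mathcal A$ are distinguished by their nonplanar and planar blocks, while the frames in Table 1 are 2-connected. The numbers of vertices and edges and the degrees of the terminals distinguish the frames, except within four groups.

- In $\{F_3,F_4,F_5\}$, the neighbours of $y$ have degrees $\{5,3\}$, $\{4,4\}$ and $\{4,3\}$, respectively.
- In $\{F_6,F_7,F_8,F_2\}$, these degrees are $\{5,3\}$, $\{4,4\}$, $\{4,3\}$ and $\{4,3\}$. The terminals have a common neighbour in $F_2$ but not in $F_8$.
- In $\{F_{11},F_{13}\}$, only $F_{11}$ has a vertex of degree 5.
- In $\{F_{14},F_{15}\}$, only $F_{14}$ is bipartite. ∎

## References

[1] D. Archdeacon, A Kuratowski theorem for the projective plane, *J. Graph Theory* 5 (1981), 243–246.

[2] S. Cabello and B. Mohar, Crossing number and weighted crossing number of near-planar graphs, *Algorithmica* 60 (2011), 484–504.

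[3] H. H. Glover, J. P. Huneke and C. S. Wang, 103 graphs that are irreducible for the projective plane, *J. Combin. Theory Ser. B* 27 (1979), 332–370.

[4] S. Houdaigoui and K. Kawarabayashi, An almost quadratic bound for the minimal excluded minors for a surface, arXiv:2604.02796 (2026).

[5] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

[6] B. Mohar and P. Škoda, Obstructions of connectivity two for embedding graphs into the torus, *Canad. J. Math.* 66 (2014), 1327–1357.

[7] B. Mohar and P. Škoda, Excluded minors for the Klein bottle I. Low connectivity case, *J. Combin. Theory Ser. B* 164 (2024), 299–320.

[8] B. Mohar and P. Škoda, Excluded minors for the Klein bottle II. Cascades, arXiv:2002.00261 (2020). Statement numbers refer to this version.

[9] N. Robertson, P. D. Seymour and R. Thomas, Non-planar extensions of planar graphs, manuscript, 2001.

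[10] S. Stahl and L. W. Beineke, Blocks and the nonorientable genus of graphs, *J. Graph Theory* 1 (1977), 75–78.
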